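\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{Three types of elliptic dark solitons and exact envelopes on finite-gap backgrounds for the Hirota equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact upper and lower envelopes of a dark soliton of the defocusing Hirota equation on a finite-gap background of any genus, and we classify their shapes in terms of the spectrum. On an elliptic background there are exactly three types. Two are the concave-downward and convex-upward types reported by Huang and Sun. The third has a W-shaped lower envelope with two zeros, and it occupies part of the parameter range previously assigned to the concave-downward type. We give necessary and sufficient conditions for each elliptic type, together with the exact height or depth of its lower envelope.
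\end{abstract}

\maketitle

\section{Introduction}

A dark soliton is a localized dip of intensity travelling on an extended wave \cite{Kivshar}. The Hirota equation \cite{Hirota} is an integrable model for such waves which adds third-order dispersion and a nonlinear derivative term to the nonlinear Schr\"odinger (NLS) equation. On a plane wave, the depth of a dark soliton is an elementary function of its eigenvalue. On an oscillating background, the modulus moves between an upper and a lower envelope, and these two curves describe the shape of the soliton.

Dark solitons on elliptic backgrounds have been constructed for the NLS equation \cite{Shin,Takahashi,LingSun,ShiFeng}, the modified Korteweg--de Vries equation \cite{Mucalica,PelinovskyWeikard} and the Hirota equation \cite{WangHe}. Huang and Sun \cite{HuangSun} found that the lower envelope may either dip or rise. They called these the concave-downward type (CD-type) and the convex-upward type (CU-type), and for a background without zeros they assigned one type to each of the two spectral gaps. Their argument estimates the numerator and the denominator of a theta quotient separately, and the resulting bounds are not sharp. For a background with $v_1\le|\psi|^2\le v_2$ and complementary modulus $k'$, their bounds for $|\psi|$ tend at infinity to $\sqrt{k'v_1}$ and $\sqrt{v_2/k'}$, instead of $\sqrt{v_1}$ and $\sqrt{v_2}$.

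Sharp results are known for the extreme amplitudes of finite-gap solutions. Bertola and Tovbis \cite{BertolaTovbis} expressed them through the lengths of the branch cuts, and Wright \cite{Wright19,Wright26} obtained sharp upper bounds by factorizing the spectral polynomial at a critical point. These are extrema over a whole isospectral family, so they do not give the profile of an envelope. Long-time asymptotics for the Hirota equation on backgrounds of higher genus were studied in Ref.~\onlinecite{LuoYanZhang}. We are not aware of an earlier determination of the exact envelopes, even in genus one.

In this paper we extremize the modulus at a fixed value of the soliton phase. This gives both envelopes exactly in every genus, with necessary and sufficient conditions for the CD-type and the CU-type. In genus one it reveals a third type, which corrects the classification of Ref.~\onlinecite{HuangSun}. It also shows that the lower envelope varies, from the centre to infinity, by exactly the distance from the eigenvalue to the continuous spectrum. The polynomial Lax matrices, trace formulas and Dubrovin equations that we use are classical \cite{Mumford,GesztesyHolden}, as is the insertion of an eigenvalue into a gap \cite{Teschl,Egorova}. Our parametrization of the envelopes is a constrained version of the critical point arguments of Refs.~\onlinecite{BertolaTovbis,Wright19,Wright26}.

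The paper is arranged as follows. Section~\ref{sec2} constructs the solutions and gives their exact envelopes. Section~\ref{sec3} classifies the shapes, first in arbitrary genus and then on elliptic backgrounds. Section~\ref{sec4} concludes. The proofs are given in the appendices.

\section{Single dark solitons on finite-gap backgrounds}\label{sec2}

We study the Hirota equation in the normalization of Ref.~\onlinecite{HuangSun},
\begin{equation}\label{hirota}
\ii\psi_t+\epsilon_1(\psi_{xx}-|\psi|^2\psi)+\ii\epsilon_2(\psi_{xxx}-3|\psi|^2\psi_x)=0,\qquad \epsilon_{1,2}\in\mathbb R .
\end{equation}
Its spectral problem is $\sqrt2\,\Phi_x=(\ii\lambda\mathbf J+\mathbf Q)\Phi$, where $\mathbf J=\mathrm{diag}(1,-1)$ and $\mathbf Q$ is off-diagonal with $Q_{12}=\psi$, $Q_{21}=\psi^*$.

Fix $g\ge1$ and $g+1$ gaps $(a_j,b_j)=(c_j-r_j,c_j+r_j)$, $0\le j\le g$, with disjoint closures. Their complement $E\subset\mathbb R$ is the spectrum of the background, which is elliptic when $g=1$. We number the gaps so that the eigenvalue $\lambda_0$ of the soliton lies in $(a_0,b_0)$ and $r_1=\max_{j\ge1}r_j$. The shape of the soliton will be governed by $r_0$ and
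\begin{equation}\label{params}
\delta=\lambda_0-c_0,\qquad R=\sum_{j=1}^g r_j,\qquad \rho=r_1-\sum_{j=2}^g r_j .
\end{equation}

\subsection{Construction of solutions}

Put $n=g+2$ and
\[
P_0(\lambda)=\prod_{j=0}^g(\lambda-a_j)(\lambda-b_j),\qquad P(\lambda)=(\lambda-\lambda_0)^2P_0(\lambda).
\]
Let $I_j=[a_j,b_j]$ for $1\le j\le g$. The eigenvalue splits the remaining gap into $I_{n-1}=[a_0,\lambda_0]$ and $I_n=[\lambda_0,b_0]$, whose midpoints we denote by $c_{n-1}$ and $c_n$. Let $\mathcal M$ be the set of polynomial matrices
\begin{equation}\label{L}
\mathbf L(\lambda)=\begin{bmatrix}\ii F&H\\ H^*&-\ii F\end{bmatrix},\qquad \det\mathbf L=F^2-HH^*=P,
\end{equation}
in which $F$ is real and monic of degree $n$ with a zero in the interior of each $I_j$, and $H=\psi\lambda^{n-1}+\cdots$. Here $H^*$ has the conjugate coefficients. The background matrices $\mathbf L_0$ are defined in the same way, with $P_0$ and the $g+1$ gaps in place of $P$ and the $n$ intervals.

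Define vector fields $D_z$ and $\partial_k$ by
\begin{equation}\label{flows}
D_z\mathbf L(\lambda)=\frac{[\mathbf L(z),\mathbf L(\lambda)]}{z-\lambda},\qquad
\frac{D_z}{\sqrt{P(z)}}=\sum_{k\ge0}z^{-k-1}\partial_k ,
\end{equation}
where $\sqrt{P(z)}\sim z^n$ at infinity. We let $\mathbf L$ evolve by $\partial_x=\partial_1/\sqrt2$ and $\partial_t=\sqrt2\epsilon_2\partial_3-\epsilon_1\partial_2$.

Let $G$ be the Green function of $\mathbb C\setminus E$ with pole $\lambda_0$. On the gaps,
\begin{equation}\label{green}
G'(\lambda)=-\frac{q(\lambda)}{(\lambda-\lambda_0)y(\lambda)},\qquad y^2=-P_0,
\end{equation}
where the branch $y$ and the real polynomial $q$ of degree $g$ are specified in Appendix~\ref{appA}. Write $q(z)/\sqrt{P(z)}=\sum_{k\ge1}q_kz^{-k-1}$, so that $q_1\neq0$. For $\theta\in\mathbb T^g$ we set $\mu_0=\lambda_0$,
\[
\mu_j=c_j-r_j\cos\theta_j,\quad \sigma_j=\sgn\sin\theta_j\quad(1\le j\le g),\qquad
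\beta_j=\frac{\sqrt{|P_0(\mu_j)|}}{\prod_{0\le k\le g,\,k\ne j}|\mu_j-\mu_k|}\quad(0\le j\le g).
\]
If $\mu_j$ is an endpoint of $I_j$, then $\beta_j=G(\mu_j)=0$ and either sign $\sigma_j=\pm1$ may be used.

\begin{theorem}\label{thm1}
Each point of $\mathcal M$ generates a smooth global solution of Eq.~\eqref{hirota}. Its modulus is given by $|\psi|^2=X^2+Y^2$, where
\begin{equation}\label{XY}
X=\beta_0\tanh\frac{\zeta-\sum_{j=1}^g\sigma_jG(\mu_j)}{2}-\sum_{j=1}^g\sigma_j\beta_j,\qquad
Y=\sum_{j=1}^g(c_j-\mu_j)-\delta .
\end{equation}
The soliton phase $\zeta$ is linear,
\begin{equation}\label{phase}
\zeta=\sqrt2\,q_1x+2(\sqrt2\epsilon_2q_3-\epsilon_1q_2)t+\mathrm{const},
\end{equation}
and the background phase $\theta$ obeys the Dubrovin equations
\begin{equation}\label{dubrovin}
\frac{D_z\mu_j}{\sqrt{P(z)}}=-\frac{2\sigma_jy(\mu_j)}{\sqrt{P_0(z)}}\prod_{1\le k\le g,\,k\ne j}\frac{z-\mu_k}{\mu_j-\mu_k}.
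\end{equation}
At $\zeta=\pm\infty$, Eq.~\eqref{XY} gives the moduli of all backgrounds. For $g=1$ these solutions include the single elliptic dark solitons constructed by the Darboux transformation in Ref.~\onlinecite{HuangSun}.
\end{theorem}

The proof is given in Appendix~\ref{appB}.

\subsection{Exact envelopes}

The lines $\zeta=\mathrm{const}$ are parallel to the trajectory of the soliton. We define the upper and lower envelopes by
\begin{equation}\label{env}
M(\zeta)=\max_{\theta\in\mathbb T^g}\sqrt{X^2+Y^2},\qquad m(\zeta)=\min_{\theta\in\mathbb T^g}\sqrt{X^2+Y^2}.
\end{equation}
They do not depend on $\epsilon_{1,2}$. For $g=1$, Eq.~\eqref{dubrovin} shows that $\theta$ depends only on $x-v_bt$, where $v_b$ is the velocity of the background, and that $\theta_x^2=2(\mu_1-a_0)(\mu_1-b_0)>0$. Thus, unless the soliton has the velocity $v_b$, a single solution attains both $M(\zeta)$ and $m(\zeta)$ periodically on every line $\zeta=\mathrm{const}$. For $g\ge2$ the Abel map linearizes Eq.~\eqref{dubrovin} \cite{GesztesyHolden}. The envelopes are then the supremum and infimum along such a line whenever the $g$ frequencies on it are rationally independent. In all cases they are the best bounds valid for every initial background phase.

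The $g$-dimensional extremal problems \eqref{env} reduce to a one-parameter family of polynomials. Let
\[
p_*=\min_{j\in\{n-1,n\}}\ \max_{\lambda\in I_j}\frac{\sqrt{-P(\lambda)}}{|q(\lambda)|}.
\]

\begin{theorem}\label{thm2}
For $0<p\le p_*$, the polynomial $P+p^2q^2$ has exactly two zeros $e_j^-(p)\le e_j^+(p)$ in each $I_j$. For every choice $e_j\in\{e_j^-,e_j^+\}$, $1\le j\le n$, put
\begin{equation}\label{arcs}
\zeta(p)=\sum_{j=1}^n G(e_j)\sgn G'(e_j),\qquad \Psi(p)=\sum_{j=1}^n(c_j-e_j).
\end{equation}
Let $\Gamma$ consist of all the arcs $p\mapsto(\pm\zeta(p),|\Psi(p)|)$ and the points $(0,|\delta\pm r_1\pm\dots\pm r_g|)$. Then, for every $\zeta\in\mathbb R$,
\[
M(\zeta)=\max\{h:(\zeta,h)\in\Gamma\},\qquad
m(\zeta)=\min\{h:(\zeta,h)\in\Gamma\}\ \text{ if } m(\zeta)\neq0 .
\]
\end{theorem}

The proof is given in Appendix~\ref{appB}. The zeros of $m$ are found in Theorem~\ref{thm3} below, so both envelopes are determined everywhere.

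\section{Types of single dark solitons}\label{sec3}

Following the terminology of Ref.~\onlinecite{HuangSun}, we say that a soliton is of CU-type if $m$ is a single hump, that is, strictly decreasing in $|\zeta|$. It is of CD-type if $m$ is a single valley, that is, strictly increasing in $|\zeta|$. The results of this section are proved in Appendix~\ref{appC}.

\subsection{Backgrounds of arbitrary genus}

On the polytope $\Pi=\{\mu\in I_1\times\dots\times I_g:\ Y=0\}$ define, for $\sigma\in\{\pm1\}^g$,
\begin{equation}\label{Z}
Z_\sigma(\mu)=\sum_{j=1}^g\sigma_jG(\mu_j)+2\artanh\Big(\frac1{\beta_0}\sum_{j=1}^g\sigma_j\beta_j\Big),
\end{equation}
with the convention $\artanh w=\pm\infty$ for $\pm w\ge1$.

\begin{theorem}\label{thm3}
Both envelopes are even and continuous, with limits
\begin{equation}\label{limits}
M(\infty)=r_0+R,\qquad m(\infty)=\max\{0,\ r_0-R,\ \rho-r_0\}.
\end{equation}
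The upper envelope is strictly increasing in $|\zeta|$. There are $0\le\zeta_-\le\zeta_+\le\infty$ such that $m$ decreases strictly on $[0,\zeta_-]$, equals its minimum on $[\zeta_-,\zeta_+]$ and increases strictly on $[\zeta_+,\infty]$. Exactly one of the following cases occurs.
\begin{itemize}
\item Case 1: $\rho\ge r_0$. Then $\zeta_-=\infty$, and the soliton is of CU-type.
\item Case 2: $|\delta|\ge R$. Then $\zeta_+=0$, the soliton is of CD-type, and $m(0)=|\delta|-R$.
\item Case 3: $\rho<r_0$ and $|\delta|<R$. Then the soliton is of neither type. The minimum of $m$ is zero, and
\begin{equation}\label{zpm}
\zeta_-=\max\Big\{0,\ \min_\Pi Z_{(+,-,\dots,-)}\Big\}<\infty,\qquad
\zeta_+=\max_\Pi Z_{(+,+,\dots,+)}>0 .
\end{equation}
Moreover, $\zeta_+<\infty$ if and only if $r_0>R$, and $\zeta_-=0$ if $|\delta|\ge\rho$.
\end{itemize}
\end{theorem}

Thus the CU-type occurs exactly when some gap not containing $\lambda_0$ is at least as long as all the other gaps together. For $g\ge2$, Case 3 contains shapes that have no elliptic counterpart. If $\rho\le|\delta|<R<r_0$, the lower envelope is a valley with a flat bottom at height zero. If $\rho\le|\delta|$ and $r_0\le R$, it vanishes identically.

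\subsection{Three types of elliptic dark solitons}

For $g=1$ we have $R=\rho=r_1$, and the central value of the lower envelope can be found in every case.

\begin{theorem}\label{thm4}
Let $g=1$. Then
\begin{equation}\label{centre}
m(0)=\big|\,r_1-|\delta|\,\big|,\qquad m(\infty)=|r_0-r_1|,
\end{equation}
and the soliton belongs to exactly one of three types.
\begin{itemize}
\item CU-type, if $r_0\le r_1$.
\item CD-type, if $r_1\le|\delta|<r_0$.
\item W-type, if $|\delta|<r_1<r_0$. Here $m$ decreases strictly to $0$ on $[0,\zeta_0]$ and increases strictly on $[\zeta_0,\infty)$, where
\begin{equation}\label{z0}
\zeta_0=G(c_1-\delta)+2\artanh\sqrt{\frac{P_0(c_1-\delta)}{P_0(\lambda_0)}}\in(0,\infty).
\end{equation}
\end{itemize}
In all three cases, the total variation of $m$ on $[0,\infty)$ equals $r_0-|\delta|=\operatorname{dist}(\lambda_0,E)$.
\end{theorem}

In particular, the hump of a CU-type soliton has height $\operatorname{dist}(\lambda_0,E)$, and the valley of a CD-type soliton has this depth. A W-type soliton whose velocity differs from $v_b$ vanishes periodically on the two lines $\zeta=\pm\zeta_0$, although its background has no zeros.

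We now compare with Ref.~\onlinecite{HuangSun}. There the background is described by $0\le v_1<v_2<v_3$, the parameter $l$ vanishes exactly when $v_1=0$, and the spectral polynomial factors as
\[
P_0=\Big[\Big(\lambda+\tfrac{\sqrt{v_3}}2\Big)^2-\tfrac{(\sqrt{v_2}+\sqrt{v_1})^2}4\Big]
\Big[\Big(\lambda-\tfrac{\sqrt{v_3}}2\Big)^2-\tfrac{(\sqrt{v_2}-\sqrt{v_1})^2}4\Big].
\]
Theorem~\ref{thm4} confirms that the right gap gives the CU-type, and that both gaps do so when $l=0$. For $l\ne0$ the whole left gap was assigned to the CD-type. In fact its middle part,
\begin{equation}\label{window}
\big|2\lambda_0+\sqrt{v_3}\big|<\sqrt{v_2}-\sqrt{v_1},
\end{equation}
gives the W-type. This window is never empty. It covers the fraction $(\sqrt{v_2}-\sqrt{v_1})/(\sqrt{v_2}+\sqrt{v_1})$ of the gap, which tends to one as $l\to0$.

As an example, take the gaps $(-2,2)$ and $(3,5)$ and $\lambda_0=0$. Then $m(0)=m(\infty)=1$, while $m$ vanishes at $\zeta_0=G(4)+2\artanh(1/\sqrt5)$. The existence of a zero can be checked by hand: the polynomials
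\[
F=\lambda^3-4\lambda^2-\tfrac52\lambda+6,\qquad H=\big(\tfrac52+2\sqrt3\,\ii\big)\lambda-6
\]
define a point of $\mathcal M$, and the coefficient $\psi$ of $\lambda^2$ in $H$ is zero.

\section{Conclusions}\label{sec4}

We have obtained the exact envelopes of a single dark soliton of the Hirota equation on any finite-gap background. The upper envelope is always a single valley. Whether the lower envelope is a single hump, a single valley or neither is decided by the gap lengths and the position of the eigenvalue in its gap. Elliptic backgrounds carry exactly three types, with the heights \eqref{centre}. All statements also hold for the defocusing NLS and complex modified Korteweg--de Vries equations, which are the cases $\epsilon_2=0$ and $\epsilon_1=0$.

Two questions remain open. For $g\ge2$ and $|\delta|<\rho$, the value $m(0)$ is determined by Theorem~\ref{thm2} and Eq.~\eqref{zpm}, but we have no closed form like Eq.~\eqref{centre}. We have also not treated the envelopes of bound states of several solitons.

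\appendix

\section{The definition of the Green function}\label{appA}

\begin{definition}
The function $G$ is positive and harmonic in $\mathbb C\setminus(E\cup\{\lambda_0\})$, tends to zero on $E$ and at infinity, and $G(\lambda)+\ln|\lambda-\lambda_0|$ is harmonic near $\lambda_0$.
\end{definition}

On the $j$-th gap, let $y$ be the square root of $-P_0$ that has the sign of $\prod_{0\le k\le g,\,k\ne j}(\lambda-c_k)$. These are the values of one analytic branch in $\mathbb C\setminus E$. The classical formula for the Green function of a finite union of intervals \cite{Widom}, after a M\"obius map, is Eq.~\eqref{green}. The polynomial $q$ has degree at most $g$ and is fixed by
\[
q(\lambda_0)=y(\lambda_0),\qquad \int_{a_j}^{b_j}\frac{q(\lambda)\,\dd\lambda}{(\lambda-\lambda_0)y(\lambda)}=0\quad(1\le j\le g).
\]
Hence $q$ has one zero inside each of $I_1,\dots,I_g$ and no other zeros. It follows that $G$ increases strictly on $[a_0,\lambda_0)$ and decreases strictly on $(\lambda_0,b_0]$. Near an edge of a gap, $G$ is $y$ times an analytic function, so $\sigma_jG(\mu_j)$ and $\sigma_j\beta_j$ are smooth on $\mathbb T^g$.

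\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{appB}

\textbf{The proof of Theorem \ref{thm1}:}

\emph{Step 1: the trace formula.} Write $F=(A+B)/2$ and $H=(A-B)/2+\ii C$ with real polynomials $A,B,C$. Then $A$ and $B$ are monic of degree $n$, and Eq.~\eqref{L} becomes
\begin{equation}\label{ABC}
AB=P+C^2 .
\end{equation}
In the interior of $E$ we have $AB>0$, so $A$ and $B$ have the sign of $F$. At a zero $e$ of $P$ we have $|H(e)|=|F(e)|\ne0$. Therefore $A(e)$ vanishes or has the sign of $F(e)$, and exactly one rotation $H\mapsto\ee^{\ii\phi}H$ makes $A(e)=0$. Rotations preserve $\mathcal M$ and $|\psi|$.

If $A(\lambda_0)\neq0$, counting sign changes shows that $A$ has exactly one zero $\nu_j$ in each $I_j$. If $A(\lambda_0)=0$, then $C(\lambda_0)=0\ne B(\lambda_0)$. By Eq.~\eqref{ABC} this zero of $A$ is double, and we put $\nu_{n-1}=\nu_n=\lambda_0$. Equation~\eqref{L} gives $F=\lambda^n-\lambda^{n-1}\sum_{j=1}^nc_j+\cdots$, so in both cases
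\begin{equation}\label{trace}
\Re\psi=\sum_{j=1}^n(c_j-\nu_j),\qquad c_{n-1}+c_n=c_0+\lambda_0 .
\end{equation}

\emph{Step 2: a normal form.} Rotate so that $A(\lambda_0)=0$. Then $A=(\lambda-\lambda_0)^2\tilde A$ and $C=(\lambda-\lambda_0)\tilde C$, where
\[
\tilde A=\prod_{j=1}^g(\lambda-\mu_j),\quad \mu_j\in I_j,\qquad \deg\tilde C\le g,\qquad \tilde AB=P_0+\tilde C^2 .
\]
We may therefore define $\sigma_j=\pm1$ and $\tau\in\mathbb R$ by
\begin{equation}\label{interp}
\tilde C(\mu_j)=-\sigma_jy(\mu_j),\qquad \tilde C(\lambda_0)=\tau y(\lambda_0).
\end{equation}
Then $2\tilde A(\lambda_0)F(\lambda_0)=(\tau^2-1)y(\lambda_0)^2$. To the right of $\lambda_0$, $F$ has one more zero than $\tilde A$. This product is thus negative, and $|\tau|<1$.

Conversely, let $(\theta,\tau)\in\mathbb T^g\times(-1,1)$. Equation~\eqref{interp} determines $\tilde C$, and $B=(P_0+\tilde C^2)/\tilde A$ is a monic polynomial of degree $n$. The polynomial $F$ has the sign of $A$ in the interior of $E$ and the sign of $-\tilde A$ at $\lambda_0$. It cannot vanish at an edge of a gap, since $P$ would then have a double zero there. Hence $\mathbf L\in\mathcal M$. Both constructions are smooth, so $\mathcal M\cong S^1\times\mathbb T^g\times(-1,1)$. In the normal form, Eq.~\eqref{trace} and Lagrange interpolation for the coefficient of $\lambda^g$ in $\tilde C$ give
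\begin{equation}\label{normal}
\Re\psi=Y,\qquad \Im\psi=\beta_0\tau-\sum_{j=1}^g\sigma_j\beta_j .
\end{equation}

\emph{Step 3: the soliton phase.} For real $z$, the field $D_z$ preserves the form and the determinant of $\mathbf L$, so it is tangent to $\mathcal M$. It is a polynomial in $z$ of degree $n-1$, whose leading coefficient $\partial_0=[\ii\mathbf J,\,\cdot\,]$ generates the rotations. From Eq.~\eqref{flows},
\begin{equation}\label{DH}
D_zH=2\ii\,\frac{F(z)H-H(z)F}{z-\lambda},\qquad
D_zA=2\,\frac{C(z)A-A(z)C}{z-\lambda},\qquad D_z\psi=2\ii H(z).
\end{equation}
At a simple zero of $A$ this gives
\begin{equation}\label{Dnu}
D_z\nu_j=\frac{2C(\nu_j)A(z)}{(z-\nu_j)A'(\nu_j)} .
\end{equation}
Where $A(\lambda_0)\ne0$, define signs $\kappa_j$ by $C(\nu_j)=-\kappa_j(\nu_j-\lambda_0)y(\nu_j)$, and set
\begin{equation}\label{abel}
\zeta=\sum_{j=1}^n\kappa_jG(\nu_j).
\end{equation}
On the dense open set where no $\nu_j$ is a zero of $P$, the $\nu_j$ are local coordinates, because they determine $A$, then $C$ by interpolation, and then $B$. There, Eq.~\eqref{Dnu} and Lagrange interpolation give
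\[
\sum_{j=1}^n\frac{f(\nu_j)}{C(\nu_j)}D_z\nu_j=2f(z)\qquad\text{for every polynomial $f$ with }\deg f\le n-1 .
\]
Taking $f=\lambda^k$, $0\le k<n$, shows that the fields $D_z$ are constant in the local coordinates $u_k$ defined by $\dd u_k=\sum_j\nu_j^k\,\dd\nu_j/C(\nu_j)$. Hence they commute. Taking $f=q$ and using $\kappa_jG'(\nu_j)=q(\nu_j)/C(\nu_j)$ gives
\begin{equation}\label{Dzeta}
D_z\zeta=2q(z).
\end{equation}
Since $\deg q=n-2$, we have $\partial_0\zeta=0$. So $\zeta$ is constant on each rotation orbit with its normal form removed.

To find this constant, rotate the normal form by a small angle $\phi$ and put $u=\tan(\phi/2)$. Up to the factor $\cos^2(\phi/2)$, the new polynomials are
\[
A_\phi=A-2uC+u^2B,\qquad C_\phi=(1-u^2)C+u(A-B).
\]
Let $\lambda=\lambda_0+uw$ and $u\to0$. Using $\beta_0=y(\lambda_0)/\tilde A(\lambda_0)$, we find
\[
u^{-2}A_\phi\to\tilde A(\lambda_0)\big[(w-\beta_0\tau)^2-\beta_0^2\big],\qquad
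u^{-1}C_\phi\to y(\lambda_0)\big[\tau w-\beta_0(\tau^2-1)\big].
\]
The first limit vanishes at $w=\beta_0(\tau\pm1)$, where the second equals $\pm y(\lambda_0)w$. The two zeros near $\lambda_0$ therefore carry the signs $\kappa=\mp1$. Their logarithmic divergences in Eq.~\eqref{abel} cancel, leaving
\begin{equation}\label{zetatau}
\zeta=\ln\frac{1+\tau}{1-\tau}+\sum_{j=1}^g\sigma_jG(\mu_j).
\end{equation}
Thus $\zeta$ extends to a smooth proper function on $\mathcal M$, and Eq.~\eqref{Dzeta} holds everywhere. Each $\partial_k\zeta$ is constant, so the flows are complete. Equations~\eqref{normal} and \eqref{zetatau} give Eq.~\eqref{XY}, and Eq.~\eqref{Dzeta} gives Eq.~\eqref{phase}.

\emph{Step 4: the Hirota equation.} Expanding Eq.~\eqref{flows} gives $\partial_k\mathbf L=[(\lambda^k\mathbf L/\sqrt P)_+,\mathbf L]$, where $(\cdot)_+$ is the polynomial part. In particular $\partial_1\mathbf L=[\ii\lambda\mathbf J+\mathbf Q,\mathbf L]$. Write $F/\sqrt P=\sum f_k\lambda^{-k}$ and $H/\sqrt P=\sum h_k\lambda^{-k}$, so that $h_1=\psi$. Then
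\[
\partial_k\psi=2\ii h_{k+1},\qquad \partial_1h_k=2\ii(h_{k+1}-\psi f_k).
\]
Equation~\eqref{L} gives $f_1=0$, $f_2=|\psi|^2/2$ and $f_3=\Re(\psi^*h_2)$. Hence
\[
\partial_2\psi=-\tfrac{\ii}{2}(\partial_1^2\psi-2|\psi|^2\psi),\qquad
\partial_3\psi=-\tfrac14(\partial_1^3\psi-6|\psi|^2\partial_1\psi).
\]
With $\partial_1=\sqrt2\,\partial_x$ and $\partial_t=\sqrt2\epsilon_2\partial_3-\epsilon_1\partial_2$, this is Eq.~\eqref{hirota}.

\emph{Step 5: the background phase.} In the normal form, Eq.~\eqref{DH} gives $D_zC(\lambda_0)=-2F(\lambda_0)A(z)/(z-\lambda_0)$ and $\partial_0C(\lambda_0)=-2F(\lambda_0)$. The field $D_z-\frac{A(z)}{z-\lambda_0}\partial_0$ therefore preserves the normal form. Applying it to $\mu_j$ by means of Eq.~\eqref{Dnu} yields Eq.~\eqref{dubrovin}. Now differentiate Eq.~\eqref{zetatau} and use $q_1=\sum_{j=0}^gq(\mu_j)/\prod_{k\ne j}(\mu_j-\mu_k)$, in which the term $j=0$ is $\beta_0$. We obtain
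\begin{equation}\label{riccati}
\partial_1\tau=\beta_0(1-\tau^2).
\end{equation}

At $\tau=\pm1$ we have $B(\lambda_0)=0$, so $\mathbf L=(\lambda-\lambda_0)\mathbf L_0$ with a background matrix $\mathbf L_0$. Conversely, the entries of any background satisfy $|H_0(\lambda_0)|^2=F_0(\lambda_0)^2+y(\lambda_0)^2$. A rotation gives $H_0(\lambda_0)=-F_0(\lambda_0)\pm\ii y(\lambda_0)$, which is the normal form with $\tau=\pm1$.

\emph{Step 6: the Darboux transformation.} At a real eigenvalue, the Darboux matrix of Ref.~\onlinecite{HuangSun} has the form $\mathbf T=\mathbb I+\mathbf N/(\lambda-\lambda_0)$. Here $\mathbf N(x,t)\in\mathfrak{su}(1,1)$ is regular, $\mathbf N^2=0$, and the range of $\mathbf N$ is an eigenline of $\mathbf L_0(\lambda_0)$. Since $\mathbf N\mathbf L_0(\lambda_0)\mathbf N=0$, the matrix $\mathbf L=(\lambda-\lambda_0)\mathbf T\mathbf L_0\mathbf T^{-1}$ is a polynomial. It has the form \eqref{L} and satisfies the Lax equations of the transformed solution.

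Conjugation in $SU(1,1)$ preserves the sign of $F$ where $\det\mathbf L>0$, so $F$ has the required signs in the interior of $E$. If $\mathbf L(\lambda_0)=0$, the solution is a background. Otherwise Step 2 applies and gives a real $\tau\ne\pm1$. Equation~\eqref{riccati} is an identity between rational functions of $\tau$, so it also holds for $|\tau|>1$. Since $\beta_0$ has a positive lower bound, $|\tau|>1$ would force a blow-up at finite $x$. Hence $|\tau|<1$ and $\mathbf L\in\mathcal M$. \qed

\medskip
\textbf{The proof of Theorem \ref{thm2}:}
Let $0<p\le p_*$. The polynomial $P+p^2q^2$ is positive at both ends of each $I_j$. It is nonpositive somewhere inside: at the zero of $q$ if $j\le g$, and by the definition of $p_*$ otherwise. Since its degree is $2n$, it has exactly two zeros in each $I_j$, counted with multiplicity.

Given a choice of the $e_j$, put $A=\prod_j(\lambda-e_j)$, $C=pq$ and $B=(P+C^2)/A$. Then $AB>0$ on $E\cup\{\lambda_0\}$, so $F$ has the sign of $A$ there and we obtain a point of $\mathcal M$. As $\deg C=n-2$, the value $\psi$ is real, and it equals $\Psi(p)$ by Eq.~\eqref{trace}. Also $\kappa_jG'(e_j)=q(e_j)/C(e_j)=1/p$, so Eq.~\eqref{abel} gives $\zeta=\zeta(p)$. Replacing $C$ by $-C$ reverses $\zeta$. The listed points with $\zeta=0$ are obtained from Eq.~\eqref{XY} with $\theta_j\in\{0,\pi\}$. Thus $m(\zeta)\le h\le M(\zeta)$ for every $(\zeta,h)\in\Gamma$.

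Conversely, take an extremum of $|\psi|$ with $\psi\ne0$ on a level set of $\zeta$, and rotate so that $\psi>0$. By the Lagrange multiplier rule, $\dd|\psi|^2$ is a multiple of $\dd\zeta$. Equation~\eqref{DH} gives $D_z|\psi|^2=-4\psi C(z)$, and comparison with Eq.~\eqref{Dzeta} gives $C=pq$ for some real $p$. After reversing $\zeta$ if necessary, $p\ge0$.

If $p>0$, then $A(\lambda_0)\ne0$ by Eq.~\eqref{ABC}, and each $\nu_j\in I_j$ is a zero of $P+p^2q^2$. Hence $p\le p_*$ and the point lies on one of the arcs. If $p=0$, then $AB=P$, so the point is in normal form up to a rotation by $\pi$. In that form $\tilde C=0$, which gives $\tau=0$, $\theta_j\in\{0,\pi\}$ and $\zeta=0$. In both cases $(\zeta,|\psi|)\in\Gamma$. Finally, $M(\zeta)\ge\max_\theta|Y|>0$, so the argument applies to every maximum. \qed

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{appC}

\textbf{The proof of Theorem \ref{thm3}:}
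The functions $X$ and $Y$ are continuous on $\mathbb T^g\times[-\infty,\infty]$, and $\partial X/\partial\zeta>0$ for finite $\zeta$. The map $(\theta,\zeta)\mapsto(-\theta,-\zeta)$ reverses $X$ and preserves $Y$. Hence the envelopes are continuous and even. For $\zeta\ge0$ and fixed $\mu$, the value $|X|$ is largest when all $\sigma_j=-1$, so
\[
M(\zeta)^2=\max_\mu\Big[Y^2+\Big(\beta_0\tanh\frac{\zeta+\sum_{j\ge1}G(\mu_j)}2+\sum_{j\ge1}\beta_j\Big)^2\Big].
\]
This is strictly increasing in $\zeta$.

\emph{Step 1: a connectedness property.} The following argument parallels the count of components of planar polygon spaces \cite{KapovichMillson}. Suppose that the convex set $\Pi_h=\{\mu:|Y|\le h\}$ is nonempty. Its preimage in $\mathbb T^g$ is a union of connected copies indexed by $\sigma$. Two copies that differ only in $\sigma_j$ meet if $\Pi_h$ contains a point with $\mu_j\in\{a_j,b_j\}$.

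A value $w\in[-R,R]$ of $\sum_{k=1}^g(c_k-\mu_k)$ can be attained with $\mu_j\in\{a_j,b_j\}$ provided that $\big||w|-r_j\big|\le R-r_j$, that is,
\begin{equation}\label{flip}
|w|\ge2r_j-R .
\end{equation}
This always holds for $j\ge2$, because $2r_j\le r_1+r_j\le R$. Hence the union $S_h$ of the copies with $\sigma_1=+1$ is connected, and the full preimage is $S_h\cup(-S_h)$.

\emph{Step 2: the limits.} These are the extreme amplitudes of the background (compare Ref.~\onlinecite{BertolaTovbis}), and we include a short proof. As in Appendix~\ref{appB}, the backgrounds are parametrized by arbitrary zeros $\nu_j\in[a_j,b_j]$, $0\le j\le g$, and signs. They satisfy $\Re\psi=\sum_{j=0}^g(c_j-\nu_j)$, while $\Im\psi$ is continuous and changes sign when all the signs are reversed. Rotation invariance gives $\max|\psi|=r_0+R$.

Rotating so that $\nu_j=a_j$ gives $|\psi|\ge2r_j-r_0-R$. If this number is nonnegative, it is attained when $\nu_k=b_k$ for all $k\ne j$. If it is negative for every $j$, Step 1 applied to $g+1$ gaps shows that the set $\{\Re\psi=0\}$ is connected. The odd function $\Im\psi$ then vanishes somewhere on it. This proves Eq.~\eqref{limits}.

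\emph{Step 3: monotonicity of $m$.} Let $h\ge\min m$, so that $\Pi_h\neq\emptyset$, and put $\omega=\sqrt{h^2-Y^2}$ on $S_h$. Let $W$ be the set of $\zeta\in[-\infty,\infty]$ for which $|X|\le\omega$ somewhere on $S_h$. Then $\{m\le h\}=W\cup(-W)$. The sets $\{X>\omega\}$ and $\{X<-\omega\}$ are open and disjoint in the connected set $S_h$. They cover it only if one of them does, and therefore
\[
W=\Big\{\zeta:\ \min_{S_h}(X-\omega)\le0\le\max_{S_h}(X+\omega)\Big\}.
\]
Both extrema increase with $\zeta$, so $W$ is an interval. Consequently every sublevel set of $m$ in $[0,\infty]$ is an interval. The minimum set is thus an interval $[\zeta_-,\zeta_+]$, and $m$ is nonincreasing before it and nondecreasing after it.

If the monotonicity were not strict, $m$ would be a positive constant on an open subinterval of $(0,\infty)$. A minimizer there would be a local minimum of $X^2+Y^2$ in $(\theta,\zeta)$. The $\zeta$-derivative forces $X=0$. Then $Y\ne0$, and the $\theta$-derivatives force $\sin\theta_j=0$ for all $j$. But then $X=\beta_0\tanh(\zeta/2)\ne0$, a contradiction.

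\emph{Step 4: Cases 1 and 2.} These cases exclude each other, since $|\delta|<r_0$ and $\rho\le R$. Let $\rho\ge r_0$. Rotate any point of $\mathcal M$ so that $\nu_1=a_1$. Equation~\eqref{trace} gives $\Re\psi\ge\rho-r_0$. Equality would require $\nu_{n-1}=\lambda_0$ and $\nu_n=b_0$, which is impossible because a zero of $A$ at $\lambda_0$ is double. So $m(\zeta)>m(\infty)$ for finite $\zeta$, and $\zeta_-=\infty$.

Let $|\delta|\ge R$. Then $|\psi|\ge|Y|\ge|\delta|-R$. Equality holds exactly when $c_j-\mu_j=r_j\sgn\delta$ for all $j$ and $X=\beta_0\tanh(\zeta/2)=0$. So the minimum is attained only at $\zeta=0$.

\emph{Step 5: Case 3.} Now $\Pi=\Pi_0$ is nonempty. For finite $\zeta$, Eq.~\eqref{XY} shows that $\psi=0$ if and only if $\mu\in\Pi$ and $\zeta=Z_\sigma(\mu)$. The function $Z$ is continuous from $S_0$ to $[-\infty,\infty]$, odd in $\sigma$ and nondecreasing in each $\sigma_j$. Hence $Z(S_0)=[z_-,z_+]$, where
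\[
z_-=\min_\Pi Z_{(+,-,\dots,-)},\qquad z_+=\max_\Pi Z_{(+,\dots,+)}\ge|z_-| .
\]
Since $|\delta|<R$, the polytope contains a point with every $\mu_j$ interior to $I_j$, and so $z_+>0$. If $|\delta|\ge\rho$, then by Eq.~\eqref{flip} it also contains a point with $\mu_1\in\{a_1,b_1\}$, and so $z_-\le0$.

If $|\delta|<\rho$, we show that $z_-<\infty$ by finding a zero of $\psi$ in $\mathcal M$. In Eq.~\eqref{arcs} take $e_1=e_1^-$ and $e_j=e_j^+$ for $2\le j\le n$. As $p\to0$, $\Psi\to\rho-r_0<0$. At $p=p_*$ the two zeros in $I_{n-1}$ or in $I_n$ coincide. Switch the choice in that interval and let $p$ return to $0$. Then $\Psi\to\rho\pm\delta>0$. By continuity $\Psi=0$ for some $p>0$, which gives the required zero.

Thus $m$ has finite zeros, and Eq.~\eqref{zpm} follows. By Step 3, $\zeta_+=\infty$ if and only if $m(\infty)=0$. By Eq.~\eqref{limits}, this means $r_0\le R$. Since $m$ vanishes at a point of $(0,\infty)$, it is not strictly monotone there. \qed

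\medskip
\textbf{The proof of Theorem \ref{thm4}:}
The three types are the three cases of Theorem~\ref{thm3}. In Case 3 the polytope is the single point $\mu_1=c_1-\delta$, where $\beta_1/\beta_0=\sqrt{P_0(\mu_1)/P_0(\lambda_0)}$. Hence $\zeta_-=\zeta_+=\zeta_0\in(0,\infty)$. The value of $m(\infty)$ follows from Eq.~\eqref{limits}.

It remains to find $m(0)$. The points $\theta=0,\pi$ give $m(0)\le|r_1-|\delta||$, and Case 2 gives equality when $|\delta|\ge r_1$. So it suffices to prove that
\begin{equation}\label{goal}
|\psi|\ge r_1-|\delta|\qquad\text{whenever }\zeta=0 .
\end{equation}
Suppose first that $I_1$ lies to the right of $(a_0,b_0)$, and put $d=\min\{c_0,\lambda_0\}$. We use a reflection comparison of the kind familiar from polarization \cite{BrockSolynin}. Consider
\[
U(\lambda)=G(\lambda)-G(2d-\lambda^*)\qquad\text{in}\quad \Omega=\{\Re\lambda>d\}\setminus[2d-a_0,\infty).
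\]
Since $2d-a_0\le b_0$, the domain $\Omega$ does not meet $E$, so the first term is superharmonic. The mirror image of $\Omega$ contains neither $\lambda_0$ nor a point of $E$, so the second term is harmonic. We have $U=0$ on the line $\Re\lambda=d$, where the two poles cancel if $d=\lambda_0$. Also $U=G\ge0$ on the slit, and $U\to0$ at infinity. The minimum principle gives $U\ge0$, and in particular
\begin{equation}\label{polar}
G(2d-\nu)\ge G(\nu)\qquad(a_0\le\nu<d).
\end{equation}

Take a point with $\zeta=0$ and rotate it so that $\nu_1=b_1$. The other zeros of $A$ satisfy $a_0\le\nu_2\le\lambda_0\le\nu_3\le b_0$. We claim that $\nu_2+\nu_3\ge2d$. This is clear if $\nu_2\ge d$. Otherwise $\nu_2<\lambda_0<\nu_3$. Since $G(\nu_1)=0$, Eq.~\eqref{abel} gives $G(\nu_2)=G(\nu_3)$, and Eq.~\eqref{polar} gives $G(2d-\nu_2)\ge G(\nu_3)$. As $2d-\nu_2\le b_0$ and $G$ decreases strictly on $(\lambda_0,b_0]$, we conclude that $2d-\nu_2\le\nu_3$, which is the claim. Equation~\eqref{trace} now gives
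\[
\Re\psi=-r_1+c_0+\lambda_0-\nu_2-\nu_3\le-r_1+c_0+\lambda_0-2d=|\delta|-r_1 ,
\]
which proves Eq.~\eqref{goal}. If $I_1$ lies to the left, the mirror argument with $d=\max\{c_0,\lambda_0\}$ and $\nu_1=a_1$ gives $\Re\psi\ge r_1-|\delta|$.

Finally, the total variation is $m(0)-m(\infty)$ for the CU-type, $m(\infty)-m(0)$ for the CD-type and $m(0)+m(\infty)$ for the W-type. By Eq.~\eqref{centre}, each equals $r_0-|\delta|$. \qed

\end{document}
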